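\documentclass[12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Minimal models for topological predictability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every aperiodic ergodic transformation of zero entropy has a minimal, uniquely ergodic model in which every finite tuple of points is forward recurrent. Such a model is topologically predictable. This answers a question of Hochman, whose models have recurrent pairs but contain a fixed point. The model is a continuum of dimension one, which in general is the least possible. The theorem extends to free $\ZZ^d$ actions, where a single model is predictable from every subsemigroup of full rank. We also obtain strictly ergodic, uniformly rigid models for rigid transformations.
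\end{abstract}
\maketitle

\section{Introduction}

A measure-preserving transformation has zero entropy exactly when every observable can be recovered from its own forward iterates. Kami\'nski, Siemaszko and Szyma\'nski \cite{KSS03} carried this condition over to a continuous onto map $S$ of a compact metric space $Y$. Following \cite{H}, we call $(Y,S)$ \emph{topologically predictable}, or TP, if every $F\in C(Y)$ lies in the closed algebra generated by $1,F\circ S,F\circ S^2,\ldots$ Equivalently, all factors of $(Y,S)$ are invertible. This property implies zero topological entropy \cite{KSS05,H}, but it is much more restrictive. For instance, no infinite subshift has it.

This paper concerns predictable models. A \emph{model} of a measure-preserving system is a topological system together with an invariant measure isomorphic to the given one. It is \emph{strictly ergodic} if it is minimal and uniquely ergodic. By the Jewett--Krieger theorem \cite{J,Kr}, every ergodic system has a strictly ergodic model. We show that in zero entropy such a model can also be made predictable.

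\subsection{Minimal predictable models}

A point $y$ is \emph{forward recurrent} if $S^{n_i}y\to y$ for some $n_i\to+\infty$. If all points of $Y\times Y$ are forward recurrent, then $(Y,S)$ is TP. Hochman \cite[Theorem 1.1]{H} proved that every ergodic system of zero entropy has a model with this property. His model contains a fixed point, and at the end of \cite[Section 3.1]{H} he asks whether it can be made minimal. Earlier, Weiss \cite{W} had constructed strictly ergodic models in which all pairs are recurrent in the two-sided sense, but these are subshifts and hence are not TP.

Our first result answers Hochman's question. It also gives unique ergodicity and replaces pairs by arbitrary tuples.

\begin{thm}\label{thm:Z}
Every aperiodic ergodic system of zero entropy has a strictly ergodic model $(Y,S)$, with $Y$ a one-dimensional continuum, such that for all $k\geq1$ and all non-zero integers $a_1,\ldots,a_k$, every point of $Y^k$ is forward recurrent for $S^{a_1}\times\cdots\times S^{a_k}$. In particular, all of these products are TP.
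\end{thm}

Taking all $a_j=1$ shows that the model is \emph{weakly rigid} in the sense of Glasner and Maon \cite{GM}; see \cite{LOYZ} for the relation of this notion to pair recurrence. The statement about products is not a formal consequence of predictability, since TP passes neither to inverses nor to Cartesian squares \cite{HS}.

The entropy hypothesis is necessary, and the conclusion is sharp in several other respects (Section \ref{sub:sharp}). The dimension cannot in general be zero. Finite sets of points cannot be replaced by sets of positive measure. Even for pairs, the return times cannot be required to have positive density.

\subsection{Actions of $\ZZ^d$}

Let $\{S^u\}_{u\in\ZZ^d}$ act on $Y$ by homeomorphisms, and let $\Sigma\subseteq\ZZ^d\setminus\{0\}$ be a subsemigroup. The action is \emph{$\Sigma$-predictable} if every $F\in C(Y)$ lies in the closed algebra generated by $1$ and the functions $F\circ S^u$, $u\in\Sigma$. This implies zero topological entropy. For the lexicographic past that is \cite[Theorem 1.3]{H}. Alpeev, Meyerovitch and Ryu \cite{AMR} proved it for every subsemigroup of a countable amenable group that omits the identity. We prove a converse for $\ZZ^d$.

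Call the action \emph{fully recurrent} if, for all $y_1,\ldots,y_k\in Y$ and all non-singular integer $d\times d$ matrices $A_1,\ldots,A_k$, there are $u_i\in\NN^d$ with $|u_i|\to\infty$ and
\[
S^{A_ju_i}y_j\to y_j\qquad(j=1,\ldots,k).
\]
Theorem \ref{thm:Z} is the ergodic, $d=1$ case of the following.

\begin{thm}\label{thm:main}
Every free measure-preserving $\ZZ^d$ action of zero entropy has a minimal, fully recurrent model on a one-dimensional continuum. If the action is ergodic, the model can also be taken uniquely ergodic.
\end{thm}

\begin{cor}\label{cor:pred}
For a free ergodic $\ZZ^d$ action the following are equivalent:
\begin{enumerate}
\item it has zero entropy;
\item it has a model that is $\Sigma$-predictable for some $\Sigma$;
\item it has a strictly ergodic model that is $\Sigma$-predictable for every $\Sigma$ spanning $\RR^d$.
\end{enumerate}
\end{cor}

The corresponding question for other groups is not settled here.

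\begin{problem}
Let $G$ be a countable amenable group and $\Sigma$ a subsemigroup with $G=\Sigma\sqcup\{1\}\sqcup\Sigma^{-1}$. Does every free ergodic $G$ action of zero entropy have a strictly ergodic $\Sigma$-predictable model?
\end{problem}

Our proof does not extend directly. It uses periodic configurations, and the fact that shrinking a cube by a fixed ratio shrinks its volume by a fixed ratio.

\subsection{Rigid systems}

A measure-preserving transformation $T$ is \emph{rigid} if $F\circ T^{q_i}\to F$ in $L^2$ for all $F\in L^2$, along some sequence $q_i\to\infty$. A homeomorphism $S$ is \emph{uniformly rigid} if $S^{q_i}\to\mathrm{id}$ uniformly along some such sequence. Donoso and Shao \cite{DS} proved that rigid ergodic systems have uniformly rigid models, a statement attributed to Weiss in \cite{GM}. Like Hochman's, their construction passes through long blocks of zeros and does not give minimality. A small change in our construction does.

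\begin{thm}\label{thm:rigid}
An aperiodic ergodic transformation has a strictly ergodic, uniformly rigid model if and only if it is rigid. The model can be taken to be a one-dimensional continuum.
\end{thm}

\subsection{The method}

We use three ideas from earlier work. From \cite{H} we take the idea of passing between names so slowly that recurrence already achieved is not disturbed. From \cite{W,H} we take the idea of creating recurrence by sparse changes that depend on the name of a column, which is possible because there are subexponentially many names. The replacement of atypical blocks comes from the proofs of the Jewett--Krieger theorem.

In \cite{H} all transitions go through the zero sequence, and this produces the fixed point. Here each stage of the construction is a finite connected graph of periodic configurations. \emph{All} points of this graph have the recurrence and the frequencies required at that stage, and the transitions of the next stage run along its edges. The main task is to make the next graph connected as well without spoiling frequencies. We do this by carrying out each transition on one thin family of slabs at a time.

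\section{Notation}

Throughout, $G=\ZZ^d$ and $\NN=\{1,2,\ldots\}$. We use the maximum norm $|t|$ on $G$, and write $B_r=\{t:|t|\leq r\}$ and $Q_N=\{0,\ldots,N-1\}^d$. A \emph{cube of side $N$} is a translate of $Q_N$. A function on $G$ is \emph{$N$-periodic} if it is invariant under translation by $NG$.

We fix a free measure-preserving action $\{T^u\}_{u\in G}$ on a standard probability space $(X,\mu)$. Zero entropy means that for every finite partition $\mathcal P$, the Shannon entropy of $\bigvee_{t\in Q_N}T^{-t}\mathcal P$ is $o(N^d)$. A set $E$ is the \emph{base of an $H$-tower} if the sets $T^tE$, $t\in Q_H$, are disjoint. The Rokhlin lemma \cite{C,KW} states that for every $H$ there are $H$-towers of measure arbitrarily close to $1$.

Let $\Omega=[0,1]^G$, with the product topology and the shift $(\sigma^uy)(t)=y(t+u)$. Put
\[
\|y\|=\sup_{t\in G}|y(t)|,\qquad \|y\|_r=\max_{t\in B_r}|y(t)|.
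\]
A \emph{path} is a map $[0,1]\to\Omega$ that is Lipschitz for $\|\cdot\|$. For $f:X\to[0,1]$, define the equivariant map $\hat f:X\to\Omega$ by $\hat f(x)(t)=f(T^tx)$.

For a compact invariant set $Z\subseteq\Omega$, let
\[
Z[r,\eta]=\{y\in\Omega:\text{for each }u\in G\text{ there is }z\in Z\text{ with }\|\sigma^uy-z\|_r\leq\eta\}.
\]
This set is compact and invariant, and it contains $Z$. Clearly
\begin{equation}\label{eq:nest}
Z'\subseteq Z[r,\eta]\ \text{ and }\ r'\geq r\quad\Longrightarrow\quad Z'[r',\eta']\subseteq Z[r,\eta+\eta'].
\end{equation}

Finally, fix functions $g_1,g_2,\ldots:\Omega\to[0,1]$ with dense linear span in $C(\Omega)$ such that $|g_j(y)-g_j(y')|\leq\|y-y'\|_j$. Suitably scaled and ordered monomials in the coordinates will do.

\section{Realization on minimal systems}

\subsection{Generalities}

We need four lemmas. The first says that slow changes are almost invisible in bounded windows.

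\begin{lem}\label{lem:splice}
Suppose $\omega_t\in Z[r,\eta]$ for $t\in G$, and $\|\omega_t-\omega_{t'}\|\leq\rho|t-t'|$. Then the configuration $y(t)=\omega_t(t)$ belongs to $Z[r,\eta+\rho r]$.
\end{lem}

\begin{proof}
For every $u$ we have $\|\sigma^uy-\sigma^u\omega_u\|_r\leq\rho r$.
\end{proof}

The second is a standard consequence of the Rokhlin lemma.

\begin{lem}\label{lem:tower}
For integrable $\varphi\geq0$, $H\in\NN$ and $\delta>0$, there is an $H$-tower whose base $E$ satisfies $H^d\mu(E)>1-\delta$ and $H^d\int_E\varphi\,d\mu\leq\int\varphi\,d\mu$.
\end{lem}

\begin{proof}
Take an $(M+1)H$-tower of measure $>1-\delta/2$, with base $E_*$ and $M$ large. For $v\in Q_H$ put $E_v=\bigcup_{c\in Q_M}T^{v+Hc}E_*$. Each $E_v$ is the base of an $H$-tower of measure $>1-\delta$. These $H^d$ sets are disjoint, so one of them satisfies the integral inequality.
\end{proof}

The third lemma is the source of recurrence. It is a probabilistic version, for tuples, of the counting argument in \cite{W} and \cite[Section 3.1]{H}.

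\begin{lem}\label{lem:random}
Let $\cA$ be a finite alphabet, $\cM$ a finite set of non-singular integer $d\times d$ matrices, $K\in\NN$, and $\eps,\theta\in(0,1)$. There is $\gamma>0$ such that the following holds for all large $M$. Let $(w_i)_{i\in I}$ be $M$-periodic elements of $\cA^G$, with $|I|\leq e^{\gamma M^d}$. Then there are $M$-periodic $\tilde w_i\in\cA^G$ such that:
\begin{enumerate}
\item each $\tilde w_i$ differs from $w_i$ at no more than $\eps M^d$ points of $Q_M$;
\item for any family of at most $K$ triples $(i_j,c_j,A_j)\in I\times G\times\cM$, there is $u\in\NN^d$ with $|u|\leq\theta M$ such that $\tilde w_{i_j}(c_j+A_ju)=\tilde w_{i_j}(c_j)$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\alpha$ with $|Au|\leq\alpha|u|$ for all $A\in\cM$ and $u\in G$. Decreasing $\theta$, we may assume $2\alpha\theta<1$. Put $N=\lfloor\theta M\rfloor$ and $U=\{1,\ldots,N\}^d$. Regard the words as functions on $G/MG$, and call the elements of $I\times G/MG$ \emph{sites}.

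Independently at each site, with probability $\eps/2$, replace the letter by a uniformly random one. By Hoeffding's inequality, (1) fails with probability at most $|I|e^{-\eps^2M^d/2}$.

Fix $k\leq K$ distinct triples $(i_j,c_j,A_j)\in I\times G/MG\times\cM$ and letters $b_1,\ldots,b_k$. For $u\in U$ consider the sites $s_j(u)=(i_j,c_j+A_ju)$. Each $s_j$ is injective on $U$, since $A_j$ is non-singular and $|A_j(u-u')|<M$ for $u,u'\in U$.

Let $j\neq j'$. If $A_j=A_{j'}$, then $s_j(u)\neq s_{j'}(u)$ for all $u$. Otherwise, any two solutions $u,u'\in U$ of $s_j(u)=s_{j'}(u)$ satisfy $(A_j-A_{j'})(u-u')=0$, because this vector lies in $MG$ and has norm less than $M$. The solutions then lie in a hyperplane, so there are at most $N^{d-1}$ of them.

Thus, for large $M$, at least $N^d/2$ elements $u\in U$ give $k$ distinct sites. By injectivity, a given $u$ shares a site with at most $K^2$ elements of $U$, itself included. We can therefore select at least $N^d/(2K^2)$ elements of $U$ whose $k$-element sets of sites are pairwise disjoint.

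For each selected $u$, the probability that $s_j(u)$ carries the letter $b_j$ for all $j$ is at least $(\eps/(2|\cA|))^K$, and these events are independent. The probability that none of them occurs is at most $e^{-\chi M^d}$, with $\chi>0$ independent of $M$.

There are at most $K(|I|M^d|\cM||\cA|)^K$ choices of triples and letters. If $\gamma<\min\{\chi/K,\eps^2/2\}$ and $M$ is large, then some outcome satisfies (1) and succeeds for every choice. To obtain (2), discard repeated triples and take $b_j=\tilde w_{i_j}(c_j)$.
\end{proof}

The last lemma is a standard fact which we use to control the dimension.

\begin{lem}\label{lem:cover}
Let $\Gamma\subseteq\RR^m$ be a finite union of Lipschitz images of $[0,1]$, and let $\eps>0$. For some $\zeta>0$, the closed $\zeta$-neighborhood of $\Gamma$ has a finite relatively open cover of multiplicity at most $2$ by sets of diameter at most $\eps$. Distances are in the maximum norm.
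\end{lem}

\begin{proof}
The projection of $\Gamma$ to each coordinate plane is a null set. So for almost every $a\in\RR^m$, the set $\Gamma$ misses the closed set $\Lambda$ of points $x$ that have $x_i\in a_i+\frac\eps2\ZZ$ for at least two indices $i$. Choose $\zeta<\eps/8$ with $\dist(\Gamma,\Lambda)>2\zeta$, and take the open $\zeta$-neighborhoods of the cubes of the grid $a+\frac\eps2\ZZ^m$. A point lying in three of them is within $\zeta$ of $\Lambda$, and hence is not within $\zeta$ of $\Gamma$.
\end{proof}

\subsection{The inductive step}

Put $\eps_n=2^{-n}$. A \emph{stage of order $n$} consists of the following data.
\begin{enumerate}
\item[(S1)] Numbers $H\in\NN$ and $L\geq1$, and a non-empty compact invariant set $Z\subseteq[0,1-\eps_n]^G$ of $H$-periodic configurations. Any two points of $Z$ are joined by an $L$-Lipschitz path in $Z$.
\item[(S2)] An integer $r\geq n$ and a number $0<\eta\leq\eps_n$. We write $D=\lceil16Lr/\eta\rceil$.
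\item[(S3)] An $H$-tower with base $E$, whose \emph{core}
\[
C=\bigcup\{T^tE:\dist(t,G\setminus Q_H)\geq D\}
\]
has measure at least $1-\eps_n$.
\item[(S4)] A measurable map $x\mapsto z_x$ from $E$ to $Z$ taking finitely many values.
\end{enumerate}
A stage determines a finite-valued function $f$ on $X$: we set $f(T^tx)=z_x(t)$ for $x\in E$ and $t\in Q_H$, and $f=0$ off the tower. We add the subscript $n$ to these objects when necessary, and write $Y_n=Z_n[r_n,\eta_n]$.

A stage of order $1$ exists. Take $Z=\{0\}$, $L=r=1$, $\eta=1/2$, and a tower of measure close to $1$ with $H$ large.

\begin{prop}\label{prop:step}
Assume that the action has zero entropy. Suppose we are given a stage of order $n$, a finite-valued measurable function $\kappa:X\to[0,1]$, and $0<\tau\leq\eta_n/8$. Then there is a stage of order $n+1$ with the following properties.
\begin{enumerate}
\item[(a)] $Y_{n+1}\subseteq Y_n$.
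\item[(b)] $\mu(f_{n+1}\neq f_n+\tau\kappa)\leq6\eps_n$.
\item[(c)] For all $y\in Y_{n+1}$ and $y'\in Y_n$, there is $u\in G$ with $\|\sigma^uy-y'\|_n\leq3\eps_n$.
\item[(d)] If $\mu$ is ergodic, there are numbers $m_1,\ldots,m_n$ such that every invariant probability measure $\nu$ on $Y_{n+1}$ satisfies
\[
\Bigl|\int g_j\,d\nu-m_j\Bigr|\leq5(2n+1)^d\eps_n\qquad(j\leq n).
\]
\item[(e)] $Y_{n+1}$ has a finite open cover of multiplicity at most $2$ by sets of $\|\cdot\|_n$-diameter at most $\eps_n$.
\item[(f)] For all $y_1,\ldots,y_n\in Y_{n+1}$ and all non-singular integer matrices $A_1,\ldots,A_n$ with entries in $[-n,n]$, there is $u\in\NN^d$ with $|u|\geq n$ such that $\|\sigma^{A_ju}y_j-y_j\|_n\leq\eps_n$ for all $j$.
\end{enumerate}
\end{prop}

The proposition is proved in Section \ref{sec:construction}. We first deduce the main results from it.

\subsection{Passing to the limit}\label{sub:limit}

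\begin{proof}[Proof of Theorem \ref{thm:main}]
Identify $X$ with $[0,1)$ as a Borel space, and let $\kappa_n(x)=2^{-n}\lfloor2^nx\rfloor$. We apply Proposition \ref{prop:step} repeatedly, with $\kappa=\kappa_n$ and $\tau=\tau_n$ chosen as follows.

Given the stage of order $n$, take $\tau_n\leq\eta_n/8$ smaller than every gap between distinct values of $f_n$. Then the value of $f_n^+=f_n+\tau_n\kappa_n$ determines the value of $\kappa_n$. Let $\Delta_n>0$ be smaller than every gap between distinct values of $f_n^+$. At all later steps $m>n$ we also require $\tau_m\leq2^{n-m}\Delta_n$.

By (a), $Y=\bigcap_nY_n$ is a non-empty compact invariant set. We show that $(Y,\sigma)$ is the required model.

By (b) and the Borel--Cantelli lemma, almost every $x$ satisfies $f_{n+1}(x)=f_n^+(x)$ for all large $n$. For such $x$ the limit $f(x)=\lim f_n(x)$ exists, and for large $n$,
\[
0\leq f(x)-f_n^+(x)=\sum_{m>n}\tau_m\kappa_m(x)\leq\Delta_n.
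\]
If two such points have $f(x)=f(x')$, then for all large $n$ we get $f_n^+(x)=f_n^+(x')$, and hence $\kappa_n(x)=\kappa_n(x')$. So $x=x'$. Therefore $\hat f$ is injective on a set of full measure, and it is an isomorphism from $(X,\mu,T)$ to $(\Omega,\hat f\mu,\sigma)$.

Again by Borel--Cantelli, almost every $x$ lies in the core $C_n$ for all large $n$. Since $D_n>r_n$, the configuration $\hat f_n(x)$ then agrees on $B_{r_n}$ with a point $z_n\in Z_n\subseteq Y_n$. Thus $\hat f(x)=\lim z_n\in Y$ almost surely, and $Y$ is a model.

By (c), every orbit in $Y$ is dense. By (f), $Y$ is fully recurrent. If $\mu$ is ergodic, then (d) shows that any two invariant measures on $Y$ give the same integral to each $g_j$, so $Y$ is uniquely ergodic.

It remains to describe the topology of $Y$. Every limit point of a sequence $z_n\in Z_n$ belongs to $Y$. Conversely, every $y\in Y$ is within $\eps_n$ of $Z_n$ with respect to $\|\cdot\|_n$. Hence $Y$ is the Hausdorff limit of the continua $Z_n$, and is a continuum. It carries a free action, so it is not a point, and $\dim Y\geq1$. By (e), $\dim Y\leq1$.
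\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pred}]
Clearly (3) implies (2), and (2) implies (1) by \cite{AMR} and the variational principle. Assume (1), and let $Y$ be the model given by Theorem \ref{thm:main}.

If $\Sigma$ spans $\RR^d$, there is a non-singular matrix $A$ whose columns lie in $\Sigma$, and then $A\NN^d\subseteq\Sigma$. Let $F\in C(Y)$, and suppose that $F(S^uy)=F(S^uy')$ for all $u\in\Sigma$. The pair $(y,y')$ is recurrent along $A\NN^d$, so $F(y)=F(y')$. By the Stone--Weierstrass theorem, $F$ lies in the closed algebra generated by $1$ and the $F\circ S^u$, $u\in\Sigma$.
\end{proof}

The same argument gives the last sentence of Theorem \ref{thm:Z}, since the Cartesian square of $S^{a_1}\times\cdots\times S^{a_k}$ is a product of the same kind.

\section{The construction}\label{sec:construction}

We now prove Proposition \ref{prop:step}. The data of the given stage are written without subscripts, and those of the new stage with primes. Put
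\[
\eps=\eps_n,\qquad\delta=(2n+1)^d\eps,\qquad f^+=f+\tau\kappa.
\]
The order of the choices matters: everything in Sections \ref{sub:letters} and \ref{sub:edges} is fixed before the size of the new tower is chosen.

\subsection{Letters}\label{sub:letters}

Fix a point $o\in Z$. Since $Z$ is a compact set of $H$-periodic configurations, it has a finite invariant subset $V$ that contains all the $z_x$ and is $\eps$-dense in $Z$ for $\|\cdot\|$. For each $\xi\in V$, fix an $L$-Lipschitz path $p_\xi$ in $Z$ from $o$ to $\xi$.

An \emph{island} is a pair $(R,\xi)$, where $R$ is a cube and $\xi\in V$. Its height function is
\[
h_R(t)=\min\{1,\dist(t,G\setminus R)/D\}.
\]
Let $\cI$ be a family of islands with disjoint cubes, and let $s\in[0,1]$. Put $\omega_t=p_\xi(sh_R(t))$ if $t\in R$ and $(R,\xi)\in\cI$, and put $\omega_t=o$ if $t$ lies in no island. Define $y_{\cI,s}(t)=\omega_t(t)$.

Each $h_R$ is $1/D$-Lipschitz and vanishes off $R$. Hence $\|\omega_t-\omega_{t'}\|\leq2L|t-t'|/D$; if $t$ and $t'$ lie in different islands, compare both configurations with $o$. By Lemma \ref{lem:splice} and the definition of $D$,
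\begin{equation}\label{eq:islands}
y_{\cI,s}\in Z[r,\eta/8].
\end{equation}
The map $s\mapsto y_{\cI,s}$ is an $L$-Lipschitz path starting at $o$. Its endpoint agrees with $\xi$ at those points of an island $(R,\xi)$ where $h_R=1$.

For $\xi\in V$ choose disjoint cubes $R_\xi=c_\xi+B_{D+n}$, all contained in some $Q_{\ell_0}$. We call the family of islands $(R_\xi,\sigma^{-c_\xi}\xi)$ the \emph{catalogue}.

Let $\ell>\ell_0$ be a large multiple of $H$. For $x\in X$, let $\cI(x)$ consist of the catalogue together with the islands
\[
(u+Q_H,\ \sigma^{-u}z_{T^ux}),\qquad\text{where }T^ux\in E\text{ and }u+Q_H\subseteq Q_\ell\setminus Q_{\ell_0}.
\]
These cubes are disjoint because $E$ is the base of a tower. The \emph{letter} of $x$ is
\[
b(x)=\bigl(\cI(x),(\kappa(T^tx))_{t\in Q_\ell}\bigr).
\]
It takes finitely many values. To a letter $b=(\cI,(k_t)_{t\in Q_\ell})$ we associate the blocks
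\[
\beta_{b,s}(t)=y_{\cI,s}(t)+s\tau k_t\qquad(t\in Q_\ell,\ s\in[0,1]),
\]
and we write $\beta_b=\beta_{b,1}$. All their values lie in $[0,1-\eps/2]$. Because of the catalogue,
\begin{equation}\label{eq:catalogue}
|\beta_b(c_\xi+t)-\xi(t)|\leq\tau\qquad(\xi\in V,\ t\in B_n).
\end{equation}

Suppose that $t\in Q_\ell$ is at distance more than $H$ from both $Q_{\ell_0}$ and $G\setminus Q_\ell$, and that $T^tx\in C$. Then $t$ is a point of height $1$ in an island of $\cI(x)$, and $\beta_{b(x)}(t)=f^+(T^tx)$. So the proportion $\err_0(x)$ of points $t\in Q_\ell$ with $\beta_{b(x)}(t)\neq f^+(T^tx)$ satisfies
\[
\err_0(x)\leq\ell^{-d}\,\#\{t\in Q_\ell:T^tx\notin C\}+o(1)
\]
as $\ell\to\infty$, uniformly in $x$. Recall that $\mu(X\setminus C)\leq\eps$.

If $\mu$ is not ergodic, put $X_0=X$ and take $\ell$ so large that $\int\err_0\,d\mu\leq2\eps$. If $\mu$ is ergodic, put $m_j=\int g_j\circ\widehat{f^+}\,d\mu$, and let $X_0$ be the set of $x$ such that $\err_0(x)\leq2\eps$ and
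\[
\Bigl|\ell^{-d}\sum_{t\in Q_\ell}g_j\bigl(\widehat{f^+}(T^tx)\bigr)-m_j\Bigr|\leq\eps\qquad(j\leq n).
\]
By the mean ergodic theorem we can take $\ell$ so large that $\mu(X_0)>1-\eps$. We also require $2dn/\ell\leq\delta$.

In both cases our alphabet is $\cA=b(X_0)$. Let $a:X\to\cA$ be equal to $b$ on $X_0$ and constant elsewhere. Let $\err(x)$ be the proportion of $t\in Q_\ell$ with $\beta_{a(x)}(t)\neq f^+(T^tx)$. Then
\begin{equation}\label{eq:err}
\int\err\,d\mu\leq3\eps.
\end{equation}

In the ergodic case every letter has nearly the right frequencies: if $b\in\cA$ and $y\in\Omega$ agrees with $\beta_b$ on $Q_\ell$, then
\begin{equation}\label{eq:freq}
\Bigl|\ell^{-d}\sum_{t\in Q_\ell}g_j(\sigma^ty)-m_j\Bigr|\leq4\delta\qquad(j\leq n).
\end{equation}
To see this, choose $x\in X_0$ with $b(x)=b$. The configurations $\sigma^ty$ and $\widehat{f^+}(T^tx)$ agree on $B_n$ for all $t\in Q_\ell$, apart from at most $2\delta\ell^d+2dn\ell^{d-1}\leq3\delta\ell^d$ exceptions. Now use the definition of $X_0$.

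\subsection{Edges}\label{sub:edges}

For $t\in G$ write $[t]=\lfloor t/\ell\rfloor$, coordinatewise. Given a word $w\in\cA^G$, concatenate the corresponding blocks:
\[
y_{w,s}(t)=\beta_{w([t]),s}(t-\ell[t]),\qquad y_w=y_{w,1}.
\]
All points of $Z$ are $\ell$-periodic. So $y_{w,s}$ is within $\tau$ of $y_{\cI,s}$, where $\cI$ consists of the islands $(R+\ell c,\xi)$ with $c\in G$ and $(R,\xi)$ an island of the letter $w(c)$. By \eqref{eq:islands}, the map $s\mapsto y_{w,s}$ is a $2L$-Lipschitz path in $Z[r,\eta/4]$ from $o$ to $y_w$.

For $v\in G$ fix an $L$-Lipschitz path $p'_v$ in $Z$ from $o$ to $\sigma^vo$, depending only on $v$ modulo $H$. Given $w,w'\in\cA^G$ and $v\in G$, put
\[
\pi(s)=\begin{cases}
y_{w,1-3s}&0\leq s\leq1/3,\\
p'_v(3s-1)&1/3\leq s\leq2/3,\\
\sigma^vy_{w',3s-2}&2/3\leq s\leq1.
\end{cases}
\]
This is a $6L$-Lipschitz path in $Z[r,\eta/4]$ from $y_w$ to $\sigma^vy_{w'}$.

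The intermediate points of $\pi$ need not have the right frequencies. To correct this, we let different parts of $G$ traverse $\pi$ at different times. Put $J=4/\eps$, let $P\geq n$ be a large multiple of $\ell$, and define
\[
\psi(t)=\tfrac2P\dist(t_1,P\ZZ),\qquad
\lambda(s,t)=\min\bigl\{1,\max\{0,(J+1)s-J\psi(t)\}\bigr\},
\]
where $t_1$ is the first coordinate of $t$. Since $0\leq\psi\leq1$, we have $\lambda(0,t)=0$ and $\lambda(1,t)=1$. The \emph{edge} $e_{w,w',v}$ is defined by
\[
e_{w,w',v}(s)(t)=\pi(\lambda(s,t))(t).
\]
It is a $6L(J+1)$-Lipschitz path from $y_w$ to $\sigma^vy_{w'}$, with values in $[0,1-\eps/2]^G$. For $W\subseteq\cA^G$, let
\[
Z(W)=\{\sigma^ue_{w,w',v}(s):w,w'\in W,\ u,v\in G,\ s\in[0,1]\}.
\]

\begin{lem}\label{lem:edges}
If $P$ is large enough, then every $z\in Z(\cA^G)$ has the following properties.
\begin{enumerate}
\item $z\in Z[r,\eta/2]$.
\item $Q_P$ contains disjoint cubes of side $\ell$, covering a proportion at least $1-\eps/2$ of it, on each of which $z$ is a translate of a block $\beta_b$ with $b\in\cA$.
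\end{enumerate}
\end{lem}

\begin{proof}
Let $z=\sigma^ue_{w,w',v}(s)$. The map $t\mapsto\pi(\lambda(s,t))$ is $12LJ/P$-Lipschitz. So (1) follows from Lemma \ref{lem:splice} as soon as $12LJr/P\leq\eta/4$.

For (2), note that $\lambda(s,t)$ is a non-increasing function of $\dist(t_1,P\ZZ)$. The residues of $t_1$ for which $\lambda=0$ form an arc in $\ZZ/P\ZZ$, possibly empty, and so do those for which $\lambda=1$. At most $P/J+2$ residues remain.

Hence, apart from a proportion $1/J+2/P$, the cube $u+Q_P$ is a disjoint union of at most four boxes, on each of which $e_{w,w',v}(s)$ equals $y_w$ or $\sigma^vy_{w'}$. The blocks of that configuration which lie entirely inside the box cover all but at most $2d\ell P^{d-1}$ of its points. The uncovered proportion is therefore at most $\eps/4+(2+8d\ell)/P$.
\end{proof}

Fix such a $P$. It is important that an edge depends on its two words only through a local periodic rule. Inspecting the three cases in the definition of $\pi$, we see that
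\begin{equation}\label{eq:local}
e_{w,w',v}(s)(t)=\Phi\bigl(s,t,v,w([t]),w'([t+v])\bigr),
\end{equation}
for a single function $\Phi$ that is Lipschitz in $s$ and $P$-periodic in each of $t$ and $v$.

In particular, the restrictions to $B_n$ of the points of $Z(\cA^G)$ form a finite union $\Gamma\subseteq\RR^{B_n}$ of Lipschitz curves. Apply Lemma \ref{lem:cover} to $\Gamma$ and $\eps$, obtaining $\zeta$, and set
\[
\eta'=\min\{\zeta,\eta/2\},\qquad L'=18L(J+1).
\]

\subsection{The new tower}\label{sub:newtower}

Let $K=2n(2n+1)^d$. Let $\cM$ be the set of matrices $(P/\ell)A$, where $A$ is a non-singular integer matrix with entries in $[-n,n]$. Fix $\theta\in(0,1)$ so small that
\[
\frac{16L'dnP\theta}{\ell\eta'}<\frac{\eps}{8d},
\]
and let $\gamma$ be given by Lemma \ref{lem:random} for $\cA,\cM,K,\eps,\theta$. For a large multiple $M$ of $P/\ell$, put
\[
H'=\ell M,\qquad r'=r+P+n+\lceil dnP\theta M\rceil,\qquad D'=\lceil16L'r'/\eta'\rceil.
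\]
By the choice of $\theta$, for large $M$ we have
\begin{equation}\label{eq:collar}
2dD'/H'\leq\eps/4.
\end{equation}

For $x\in X$, let $w_x$ be the $M$-periodic word with $w_x(c)=a(T^{\ell c}x)$ for $c\in Q_M$. Since the action has zero entropy, the random variable $x\mapsto w_x$ has Shannon entropy $o(M^d)$. Let $I$ be the set of its values that have probability at least $e^{-\gamma M^d}$, and let $X_1=\{x:w_x\in I\}$. Then $|I|\leq e^{\gamma M^d}$. By Markov's inequality for the information function, $\mu(X\setminus X_1)\leq\eps/32$ when $M$ is large.

Fix $M$ large enough for these estimates and for Lemma \ref{lem:random}. Apply that lemma to the words in $I$, let $W=\{\tilde w:w\in I\}$, and define
\[
Z'=Z(W).
\]

We check (S1). The words in $W$ are $M$-periodic and $P$ divides $H'$. By \eqref{eq:local}, the points of $Z'$ are $H'$-periodic, and $Z'$ is a finite union of translates of edges. So it is compact, and it is invariant by definition. Every point of $Z'$ is joined by part of a translated edge to a point of the form $\sigma^uy_w$ with $w\in W$. Two such points $\sigma^uy_w$ and $\sigma^{u'}y_{w'}$ are joined by $\sigma^ue_{w,w',u'-u}$. Concatenating three paths gives the Lipschitz constant $L'$. Condition (S2) is immediate.

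Next, let
\[
\varphi(x)=M^{-d}\sum_{c\in Q_M}\err(T^{\ell c}x)+32\cdot1_{X\setminus X_1}(x).
\]
By \eqref{eq:err}, $\int\varphi\,d\mu\leq4\eps$. Lemma \ref{lem:tower} gives an $H'$-tower of measure $>1-\eps/8$ whose base $E_*$ satisfies
\begin{equation}\label{eq:phi}
(H')^d\int_{E_*}\varphi\,d\mu\leq4\eps.
\end{equation}
In particular $(H')^d\mu(E_*\setminus X_1)\leq\eps/8$. So the tower over $E'=E_*\cap X_1$ has measure $>1-\eps/4$. By \eqref{eq:collar}, its core has measure at least $(1-\eps/4)^2\geq1-\eps_{n+1}$, which is (S3).

Finally, for $x\in E'$ put $z'_x=y_{\tilde w_x}\in Z'$. This gives (S4), and completes the definition of the stage of order $n+1$.

\subsection{The new stage has properties (a)--(f)}

Recall that $Y_{n+1}=Z'[r',\eta']$ and $\eta'\leq\eta/2\leq\eps/2$. For $y\in Y_{n+1}$, an \emph{approximant} of $y$ is a point $z\in Z'$ with $\|y-z\|_{r'}\leq\eta'$.

\smallskip
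(a) This follows from Lemma \ref{lem:edges}(1) and \eqref{eq:nest}.

\smallskip
(b) Let $x\in E'$ and $c\in Q_M$. If $\tilde w_x(c)=w_x(c)$, then the proportion of $t\in\ell c+Q_\ell$ with $z'_x(t)\neq f^+(T^tx)$ is $\err(T^{\ell c}x)$. By Lemma \ref{lem:random}(1), the proportion of such $t$ in $Q_{H'}$ is at most $\varphi(x)+\eps$. We integrate over $E'$, use \eqref{eq:phi}, and add the measure of the complement of the tower. This gives
\[
\mu(f_{n+1}\neq f^+)\leq4\eps+\eps+\eps/4\leq6\eps.
\]

\smallskip
(c) Given $y'\in Y_n$, there is $\xi\in V$ with $\|y'-\xi\|_n\leq\eta+\eps\leq2\eps$. Let $z$ be an approximant of $y$. By Lemma \ref{lem:edges}(2) and \eqref{eq:catalogue}, there is $u$ with $u+B_n\subseteq Q_P$ and $\|\sigma^uz-\xi\|_n\leq\tau$. Hence
\[
\|\sigma^uy-y'\|_n\leq\eta'+\tau+2\eps\leq3\eps.
\]

\smallskip
(d) Let $y\in Y_{n+1}$ have approximant $z$, and let $j\leq n$. By Lemma \ref{lem:edges}(2) and \eqref{eq:freq}, the average of $g_j(\sigma^tz)$ over $t\in Q_P$ is within $4\delta+\eps/2$ of $m_j$. Since $r'\geq P+n$, replacing $z$ by $y$ changes this average by at most $\eta'$. So the average for $y$ is within $5\delta$ of $m_j$. Now integrate with respect to $\nu$.

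\smallskip
(e) Restriction to $B_n$ maps $Y_{n+1}$ continuously into the closed $\zeta$-neighborhood of $\Gamma$. Pull back the cover given by Lemma \ref{lem:cover}.

\smallskip
(f) For each $j$, choose an approximant
\[
z_j=\sigma^{u_j}e_{w_j,w'_j,v_j}(s_j)
\]
of $y_j$, with $w_j,w'_j\in W$. Apply Lemma \ref{lem:random}(2) to the triples
\[
\bigl(w_j,\,[u_j+t],\,\tfrac P\ell A_j\bigr),\qquad
\bigl(w'_j,\,[u_j+t+v_j],\,\tfrac P\ell A_j\bigr)
\qquad(j\leq n,\ t\in B_n),
\]
where each word stands for one of its indices in $I$. There are at most $K$ triples. Let $u_*\in\NN^d$ be the resulting vector, and put $u=Pu_*$, so that $|u|\geq P\geq n$.

Translation by $A_ju$ preserves residues modulo $P$, and it adds $\frac P\ell A_ju_*$ to $[\,\cdot\,]$. So, for $t\in B_n$, formula \eqref{eq:local} evaluates $z_j(t+A_ju)$ and $z_j(t)$ with the same parameter $s_j$, the same residues and the same two letters. Hence these values are equal. Finally, $|A_ju|+n\leq dnP\theta M+n\leq r'$, and therefore
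\[
\|\sigma^{A_ju}y_j-y_j\|_n\leq2\eta'\leq\eps.
\]
This completes the proof of Proposition \ref{prop:step}.\qed

\section{Further comments}

\subsection{Uniformly rigid models}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
A system with a uniformly rigid model is rigid, by dominated convergence. Conversely, let $d=1$ and let $T$ be rigid along $(q_i)$. Then $T$ is also rigid along $(kq_i)$ for every fixed $k$. We keep Sections \ref{sub:letters} and \ref{sub:edges}, and change Section \ref{sub:newtower} as follows.

Fix $N\in\NN$ with $16L'/(\eta'N)<\eps/8$. For $q=Pq_i$ put
\[
H'=Nq,\qquad M=H'/\ell,\qquad r'=r+P+n+q.
\]
Take $i$ so large that \eqref{eq:collar} holds and $\mu(a\circ T^{jq}\neq a)\leq\eps$ for $0\leq j<N$. Let $W$ be the finite set of all $(q/\ell)$-periodic words, and let $Z'=Z(W)$. Define $w_x$ as before, and let $\tilde w_x\in W$ be the word that agrees with $w_x$ on $Q_{q/\ell}$. For each $c\in Q_M$ we have $\tilde w_x(c)\neq w_x(c)$ with probability at most $\eps$. So
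\[
\varphi(x)=M^{-1}\sum_{c\in Q_M}\Bigl(\err(T^{\ell c}x)+1_{\{\tilde w_x(c)\neq w_x(c)\}}\Bigr)
\]
has integral at most $4\eps$. Use Lemma \ref{lem:tower} with this $\varphi$ to obtain the base $E'$ of an $H'$-tower of measure $>1-\eps/4$, and put $z'_x=y_{\tilde w_x}$.

Conditions (S1)--(S4) and properties (a)--(e) follow as before. By \eqref{eq:local}, every point of $Z'$ is $q$-periodic. Since $r'\geq q+n$, in place of (f) we get
\[
\|\sigma^qy-y\|_n\leq2\eta'\leq\eps_n\qquad\text{for all }y\in Y_{n+1},
\]
where $q\geq n$. The argument of Section \ref{sub:limit} now gives a strictly ergodic, uniformly rigid model on a one-dimensional continuum.
\end{proof}

\subsection{Sharpness}\label{sub:sharp}

We end by explaining why Theorems \ref{thm:Z} and \ref{thm:main} cannot be strengthened in four natural directions.

\smallskip
\emph{Dimension.} A fully recurrent system on a zero-dimensional space is an inverse limit of finite systems, so its invariant measures have rational discrete spectrum. For $d=1$ this is known \cite{GM,H}. In general, it suffices to show that a fully recurrent subshift is finite.

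An infinite subshift contains distinct points that agree on arbitrarily large Euclidean balls about $0$. Translate a nearest point of disagreement to the origin and pass to a limit. This gives two points that differ at $0$ and agree on an open half-space whose boundary contains $0$. The half-space contains $A\NN^d$ for some non-singular integer matrix $A$, and the pair is not recurrent along this set.

\smallskip
\emph{Larger sets of points.} By a diagonal argument, for every countable subset of the model in Theorem \ref{thm:Z} there is one sequence $n_i\to\infty$ along which all of its points return. If the invariant measure $\nu$ is mixing, this is impossible for a set $B$ of positive measure. Indeed, for a continuous $F$ that is not almost surely constant, mixing gives
\[
\int_B|F\circ S^{n_i}-F|^2\,d\nu\longrightarrow\int_B\int|F(y')-F(y)|^2\,d\nu(y')\,d\nu(y)>0.
\]

\smallskip
\emph{Frequency of returns.} Let $(Y,S,\nu)$ be any uniquely ergodic model of Chacon's transformation. This transformation has zero entropy and is not rigid. Its only ergodic self-joinings are the product measure and the measures on the graphs of its powers \cite{JRS}. Hence, for small $\rho>0$, the diagonal joining is the only one of these carried by the pairs at distance at most $\rho$.

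No homeomorphism of an infinite compact metric space is positively expansive \cite{CK}. So there are points $y\neq y'$ whose forward orbits stay within $\rho$ of each other. By unique ergodicity, every limit of empirical measures of $(y,y')$ along long intervals in $\NN$ is a self-joining, and by the choice of $\rho$ it is the diagonal joining. Thus the forward returns of $(y,y')$ to a small neighborhood of itself have upper Banach density zero.

\smallskip
\emph{Semigroups of lower rank.} Let $B$ be a Bernoulli shift and $R$ a free ergodic $\ZZ^2$ action by rotations of the circle. The action $T^{(i,j)}=B^i\times R^{(i,j)}$ is free and ergodic, and has zero entropy. However, $T^{(1,0)}$ has positive entropy, so no model of this action is predictable from the semigroup $\NN\times\{0\}$. Thus the spanning condition in Corollary \ref{cor:pred} cannot be dropped, and neither can the non-singularity of the matrices in Theorem \ref{thm:main}.

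\end{document}
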